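\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ts}{\tilde\Sigma}
\begin{document}
\setlength{\baselineskip}{17pt}

\begin{center}
{\large\bf A Tridiagonal Coupling Proof of the}\\
{\large\bf Free Transportation Cost Inequality}

\bigskip{\it Claude. Autonomous unpublished manuscript}
\end{center}

\bigskip
\begin{quote}
{\bf Abstract.} We derive the Biane--Voiculescu bound for the Wasserstein
distance to the semicircle law from the Gram--Schmidt process and the
inequality $\log u\leq u-1$. The argument needs no transport map, no Hilbert
transform and no extremal property of the semicircle law, and it applies to
any symmetric target distribution.
\end{quote}

\setcounter{section}{-1}
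\section{Introduction}

For a compactly supported probability measure $\mu$ on $\R$ put
\[
L(\mu)=\iint\log|s-t|\,d\mu(s)\,d\mu(t),\qquad
\ts(\mu)=\frac12\int t^2\,d\mu(t)-L(\mu)-\frac34 .
\]
Let $\sigma$ be the semicircle law on $[-2,2]$ and $W$ the quadratic
Wasserstein distance. P.~Biane and D.~Voiculescu ([1], Theorem 2.8) found the
following free counterpart of Talagrand's inequality [11]:
\begin{equation}\label{BV}
W(\mu,\sigma)^2\leq 2\ts(\mu).
\end{equation}
The preliminary version of [1] prints this without the factor 2. That form is
false, and 2 is the best constant (see 2.5).

In this note we prove (\ref{BV}) by linear algebra. We draw a sample from each
of the two measures and realize it as the spectrum of a tridiagonal matrix.
The two matrices form a noncommutative coupling. Its cost and the logarithmic
energies of the samples are both read off the entries next to the diagonal,
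and $\log u\leq u-1$ compares them.

The proof in [1] follows the free Ornstein--Uhlenbeck flow, and those in [5]
and [8] go through large deviations for random matrices. The simplest earlier
proofs we know are due to I.~Popescu [10] and to M.~Ledoux and I.~Popescu [9].
Both use the monotone transport map, and both take as input the solution of a
problem in potential theory. In [10] the input is that $\sigma$ minimizes $\ts$
over all measures. In [9] it is the corresponding Euler--Lagrange equation, a
principal value identity which is then integrated against the transport map.
The simplification here is that the map and this input are both dispensed
with. All we use about $\sigma$ is that it is symmetric and that
$\ts(\sigma)=0$; its minimality comes out as a consequence. On the other hand,
[9] and [10] treat general uniformly convex potentials, which we do not.

The same lines give $W(\mu,\nu)^2\leq2\ts(\mu)+2\ts(\nu)$ for every symmetric
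$\nu$. This stronger inequality is known. C.-P.~Diez [2] proved it for all
centered $\nu$, using either free moment maps or random matrices together with
M.~Fathi's Gaussian inequality [4]. Our ingredients are also known. The
tridiagonal form is that of Lanczos [7], and formula (\ref{vdm}) is a case of
Lemma 2.7 in [3]. Averaging a discrete inequality over a sample occurs in [10],
and $\log u\leq u-1$ is the convexity step of [11] and [9]. What appears to be
new is the use of the tridiagonal form as a coupling.

\section{The distance and the tridiagonal form}

\subsection{The distance}
Let $X,Y$ be bounded self-adjoint variables in tracial $C^*$-probability
spaces, with distributions $\mu,\nu$. Their free Wasserstein distance [1] is
defined by
\[
W(X,Y)^2=\inf\tau\big((A-B)^2\big),
\]
where $A,B$ are self-adjoint, have distributions $\mu,\nu$, and lie in a common
tracial $C^*$-probability space $(M,\tau)$. We write $\ts(X)=\ts(\mu)$, a number
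in $(-\infty,+\infty]$. The classical distance is treated in 2.6.

\subsection{The matrix $J(x)$}
Let $x\in\R^n$ have distinct coordinates, and put
$D=\operatorname{diag}(x_1,\dots,x_n)$ and $v=n^{-1/2}(1,\dots,1)$. By
Vandermonde's formula,
\[
\det(v,Dv,\dots,D^{n-1}v)=n^{-n/2}\prod_{i<j}(x_j-x_i)\neq0 .
\]
The Gram--Schmidt process turns these $n$ vectors into an orthonormal basis
$e_1=v,e_2,\dots,e_n$. Let $J(x)$ be the matrix of $D$ in this basis. It is
real symmetric, depends continuously on $x$, and has eigenvalues
$x_1,\dots,x_n$. We set
\[
b_k(x)=\langle De_k,e_k\rangle,\qquad a_k(x)=\langle De_k,e_{k+1}\rangle .
\]

\begin{lemma}
The matrix $J(x)$ is tridiagonal, $a_k(x)>0$, $b_k(-x)=-b_k(x)$, and
\begin{equation}\label{vdm}
\prod_{k=1}^{n-1}a_k(x)^{n-k}=n^{-n/2}\prod_{i<j}|x_i-x_j| .
\end{equation}
\end{lemma}

{\bf Proof.} Since $De_k$ lies in the span of $e_1,\dots,e_{k+1}$, the
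symmetric matrix $J(x)$ is tridiagonal. By induction,
\[
D^kv\in a_1\cdots a_k\,e_{k+1}+\operatorname{span}(e_1,\dots,e_k).
\]
Gram--Schmidt makes the coefficients $a_1\cdots a_k$ positive, so each $a_k$ is
positive. The product of these coefficients is the absolute value of the
determinant in 1.2, which gives (\ref{vdm}). Finally, replacing $D$ by $-D$
changes each $e_k$ at most by a sign, so it changes $b_k$ into $-b_k$.
\hfill$\square$

\section{Transportation to a symmetric distribution}

\subsection{The coupling}
Assume $L(\mu)$ and $L(\nu)$ are finite, so that $\mu$ and $\nu$ have no atoms.
Fix $n\geq2$, and let $x,y\in\R^n$ be independent random vectors on a
probability space $\Omega$, with laws $\mu^{\otimes n}$ and $\nu^{\otimes n}$.
Each has distinct coordinates almost surely. Put
\[
A=J(x),\qquad B=J(y),
\]
viewed in $L^\infty(\Omega)\otimes M_n(\C)$ with the trace state
$\tau_n=n^{-1}\E\Tr$. For continuous $f$ we have
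$\tau_n(f(A))=n^{-1}\sum_i\E f(x_i)=\int f\,d\mu$. Thus $A$ has distribution
exactly $\mu$, and likewise $B$ has distribution $\nu$. Hence, for every $n$,
\begin{equation}\label{cost}
W(X,Y)^2\leq\int t^2\,d\mu(t)+\int t^2\,d\nu(t)-2\tau_n(AB).
\end{equation}

\begin{theorem}
If $X,Y$ are bounded and self-adjoint, and $Y$ and $-Y$ have the same
distribution, then
\[
W(X,Y)^2\leq2\ts(X)+2\ts(Y).
\]
\end{theorem}

{\bf Proof.} We may assume the right-hand side is finite and use 2.1. Since
$A$ and $B$ are tridiagonal,
\[
\Tr(AB)=\sum_{k=1}^nb_k(x)b_k(y)+2\sum_{k=1}^{n-1}a_k(x)a_k(y).
\]
The first sum has mean zero, because $b_k$ is odd and $y$ is symmetric and
independent of $x$. In the second sum use $a\geq s-s\log s+s\log a$, which is
$\log u\leq u-1$ for $u=a/s$, with $a=a_k(x)a_k(y)$ and $s=s_k=1-k/n$. This
gives
\[
\tau_n(AB)\geq\frac2n\sum_{k=1}^{n-1}(s_k-s_k\log s_k)
+\E\,\frac2n\sum_{k=1}^{n-1}s_k\big(\log a_k(x)+\log a_k(y)\big).
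\]
Taking logarithms in (\ref{vdm}), we have
\[
\E\,\frac2n\sum_{k=1}^{n-1}s_k\log a_k(x)
=\frac1{n^2}\sum_{i\neq j}\E\log|x_i-x_j|-\frac{\log n}n
=\frac{n-1}n\,L(\mu)-\frac{\log n}n ,
\]
and similarly for $y$. Since $2\int_0^1(s-s\log s)\,ds=\frac32$, it follows that
\[
\liminf_{n\to\infty}\tau_n(AB)\geq\tfrac32+L(\mu)+L(\nu).
\]
Substituting this in (\ref{cost}) proves the theorem.\hfill$\square$

\subsection{The normalization}
The constant $\frac34$ in $\ts$ is chosen so that $\ts(\sigma)=0$, that is,
$L(\sigma)=-\frac14$. For completeness we check this standard value, using the
fact that the mean of $\log|p+qe^{i\theta}|$ over $\theta$ is
$\log\max(|p|,|q|)$. Let $z,w$ be independent and uniform in the unit disk.
Then $2\operatorname{Re}z$ has law $\sigma$, and
$|2\operatorname{Re}(z-w)|=|z-w|\,|1+e^{2i\theta}|$, where $\theta=\arg(z-w)$
is uniform. Therefore
\[
L(\sigma)=\E\log|z-w|=\E\log\max(|z|,|w|)=\int_0^14r^3\log r\,dr=-\tfrac14 .
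\]

Taking $Y$ semicircular in Theorem 2.2 now gives the result of Biane and
Voiculescu.

\begin{theorem}
If $X$ is bounded and self-adjoint and $S$ is $(0,1)$-semicircular, then
\[
W(X,S)^2\leq2\ts(X).
\]
\end{theorem}

\subsection{Remark on the constant}
Let $X=S+m$ with $m$ real and nonzero. Every coupling satisfies
$\tau((A-B)^2)\geq\tau(A-B)^2=m^2$, while $\ts(X)=m^2/2$. So equality holds in
Theorem 2.4, and the factor 2 cannot be lowered. It is with this factor that
the theorem of [1] is quoted in [2] and [10].

\subsection{Remark on the classical distance}
The proof also bounds the classical Wasserstein distance, through the doubly
stochastic matrix of Hoffman and Wielandt [6]. Let $\xi_i$ and $\eta_j$ be unit
eigenvectors of $A$ and $B$ for the eigenvalues $x_i$ and $y_j$. The numbers
$|\langle\xi_i,\eta_j\rangle|^2$ have row and column sums 1, so
\[
\pi=\frac1n\,\E\sum_{i,j}|\langle\xi_i,\eta_j\rangle|^2\,\delta_{(x_i,y_j)}
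\]
is a probability measure on $\R^2$ with marginals $\mu$ and $\nu$. Moreover
$\int st\,d\pi(s,t)=\tau_n(AB)$. Thus (\ref{cost}), and with it Theorems 2.2
and 2.4, hold for the classical distance as well. In particular $\ts(\mu)\geq0$
for every compactly supported $\mu$, with equality only for $\mu=\sigma$.

\bigskip
\begin{center}{\bf References}\end{center}
\begin{description}
\item{[1]} Biane, P., Voiculescu, D. A free probability analogue of the
Wasserstein metric on the trace-state space. {\it Geom. Funct. Anal.} {\bf 11}
(2001), 1125--1138. Numbering follows the preliminary version,
arXiv:math/0006044.

\item{[2]} Diez, C.-P. A sharp symmetrized free transport-entropy inequality
for the semicircular law. Preprint, arXiv:2410.02715 (2024).

\item{[3]} Dumitriu, I., Edelman, A. Matrix models for beta ensembles.
{\it J. Math. Phys.} {\bf 43} (2002), 5830--5847.

\item{[4]} Fathi, M. A sharp symmetrized form of Talagrand's transport-entropy
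inequality for the Gaussian measure. {\it Electron. Commun. Probab.} {\bf 23}
(2018).

\item{[5]} Hiai, F., Petz, D., Ueda, Y. Free transportation cost inequalities
via random matrix approximation. {\it Probab. Theory Related Fields} {\bf 130}
(2004), 199--221.

\item{[6]} Hoffman, A.J., Wielandt, H.W. The variation of the spectrum of a
normal matrix. {\it Duke Math. J.} {\bf 20} (1953), 37--39.

\item{[7]} Lanczos, C. An iteration method for the solution of the eigenvalue
problem of linear differential and integral operators. {\it J. Res. Nat. Bur.
Standards} {\bf 45} (1950), 255--282.

\item{[8]} Ledoux, M. A (one-dimensional) free Brunn--Minkowski inequality.
{\it C. R. Math. Acad. Sci. Paris} {\bf 340} (2005), 301--304.

\item{[9]} Ledoux, M., Popescu, I. Mass transportation proofs of free
functional inequalities, and free Poincar\'e inequalities. {\it J. Funct.
Anal.} {\bf 257} (2009), 1175--1221.

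\item{[10]} Popescu, I. Talagrand inequality for the semicircular law and
energy of the eigenvalues of beta ensembles. {\it Math. Res. Lett.} {\bf 14}
(2007), 1023--1032.

\item{[11]} Talagrand, M. Transportation cost for Gaussian and other product
measures. {\it Geom. Funct. Anal.} {\bf 6} (1996), 587--600.
\end{description}

\end{document}
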